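# The Deligne–Peters Arakelov inequality from one subharmonic function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peters, following Deligne, bounded the degree of a Hodge bundle E^p on a curve in terms of the ranks of the iterated Higgs field. We give a simpler proof. The sum of these ranks is exactly the number of times the Higgs field can be applied to the line det E^p before it vanishes. The product of the norms of these iterates is log-subharmonic, by Cauchy–Schwarz, and integrating gives the bound. The argument covers punctured curves and the case of equality, and it does not use stability of Higgs bundles.

## 1. The theorem

Let C be a compact connected Riemann surface of genus g, let S ⊂ C be finite, and put

$$U=C\setminus S,\qquad K=\Omega^1_C(\log S),\qquad \kappa=\deg K=2g-2+\#S .$$

Let $V=\bigoplus V^q$ be a polarized complex variation of Hodge structure on U. The weight plays no role, so we write $V^q$ for $V^{q,w-q}$. Thus V has a flat connection ∇ whose (1,0)-part sends $V^q$ to $V^q\oplus V^{q-1}$ and whose (0,1)-part sends $V^q$ to $V^q\oplus V^{q+1}$. The $V^q$ are orthogonal for a flat Hermitian form Q, and the *Hodge metric* $\bigoplus(-1)^qQ|_{V^q}$ is positive definite. We assume that the local monodromies are quasi-unipotent.

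**Extension to C.** Let z be a coordinate centred at x ∈ S, and let H be the space of multivalued flat sections near x. Write the monodromy as $e^{2\pi iR}$, where R has eigenvalues in [0,1). The sections $z^{-R}v$, for v ∈ H, generate the canonical extension $\bar V$ and identify $\bar V_x$ with H.

By the nilpotent orbit theorem ([Sc]; see [SS] for complex variations), the bundles $F^q=\bigoplus_{r\ge q}V^r$ extend to holomorphic subbundles of $\bar V$. The *Hodge bundles* are $E^q=F^q/F^{q+1}$, and ∇ induces the *Higgs field* $\sigma:E^q\to E^{q-1}\otimes K$. Put $E=\bigoplus E^q$. Over U we identify $E^q$ with $V^q$.

Let $H_{\le\alpha}$ be the sum of the generalized eigenspaces of R with eigenvalue at most α. This filtration induces filtrations on $F^q_x$ and $E^q_x$. Put $\alpha^q_x=\sum_\alpha\alpha\dim\operatorname{gr}_\alpha F^q_x$. These are the residues of [Pe, §3]; the graded spaces form the limit Hodge filtration.

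Fix p with $h=\operatorname{rk}E^p>0$, and set

$$a_x=\alpha^p_x-\alpha_x^{p+1}=\sum_\alpha\alpha\dim\operatorname{gr}_\alpha E^p_x,\qquad a=\sum_{x\in S}a_x,$$

$$\rho_k=\text{generic rank of }\sigma^k:E^p\to E^{p-k}\otimes K^k,\qquad N=\sum_{k\ge1}\rho_k .$$

Call a variation a *string of length n* if its Hodge bundles vanish outside the indices p, p−1, …, p−n and the n Higgs maps between them are isomorphisms on all of C. We allow the zero variation.

**Theorem.**

(a) *One has*

$$\deg E^p\ \le\ \frac{N\kappa}{2}+a\ =\ \kappa\sum_{r\ge1}\frac{r-1}{2}\,(\rho_{r-1}-\rho_r)+a. \tag{1}$$

(b) *Suppose that S is empty or that the local monodromies are unipotent, so that a = 0. Equality holds in (1) if and only if V is a direct sum of variations $V'\oplus\bigoplus_{n\ge0}W_n$, where $(V')^p=0$ and $W_n$ is a string of length n.*

### Relation to the printed statement

This is the main result of [Pe] (Theorems 2.1 and 3.1 and Addition 3.2), with two corrections. In the examples below, L is the uniformizing variation of a compact curve of genus at least 2, with $E^1=K^{1/2}$ and $E^0=K^{-1/2}$.

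First, [Pe] prints r/2 in place of (r−1)/2, although the computation there gives (r−1)/2. The printed bound is (1) plus hκ/2, so it follows from (1) whenever κ ≥ 0. For κ < 0 it fails for the trivial variation. The equality clause must refer to (1), since L satisfies that clause and attains (1), but not the printed bound.

Second, the equality criterion in [Pe] is that the Higgs maps starting at $E^p$ are isomorphisms until one of them is zero. This agrees with (b) when V is irreducible and p is its top index. In general it must be replaced by (b):

- The sum of L and a constant variation of index 1 attains equality for p = 1, although σ is neither zero nor an isomorphism on $E^1$.
- The middle Hodge bundle of Sym²L satisfies the printed criterion, but has degree 0 < κ/2.

## 2. Earlier proofs, and what is new

The weight one inequality is due to Arakelov [Ar], Faltings [Fa] and Deligne [De]. In higher weight, related bounds were proved by Jost–Zuo [JZ] and Viehweg–Zuo [VZ]. Viehweg [Vi, 3.3 and 3.5] gives a simplified proof, from Simpson's polystability theorem [Si], of the coarser bound in which N is replaced by $w\rho_1$. It concerns the top Hodge bundle in weight w, with unipotent monodromy. Brunebarbe [Br] and Biquard–Collier–García-Prada–Toledo [BCGT] bound weighted sums of the degrees of the Hodge bundles.

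The only proof of the full bound (1) that I know is Deligne's, written up and extended to punctured curves in [Pe]. It has four parts.

1. Prove that Higgs subbundles have nonpositive degree, and split off when the degree is zero.
2. For every r, construct a Higgs subbundle from the saturations of the sheaves $\sigma^k(\ker\sigma^r)$, and estimate its degree.
3. Add the resulting inequalities with weights 1/r − 1/(r+1).
4. At punctures, invoke integrability of Chern forms and a residue formula. For equality, also invoke a consequence of the SL₂-orbit theorem.

**What is new here is the proof.** Lemma 1 identifies N as the length of a single chain of vectors, which removes parts 2 and 3. For a single chain the curvature terms telescope (Lemma 2), which removes part 1. The result is one subharmonic function, so a crude upper bound at the punctures replaces part 4. The equality case is read off from the same function.

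Several ingredients have precedents. The case of a rank one Hodge bundle, via stability, is treated in [MVZ]. Viewing a determinant inside an exterior power of V is standard; see [Br, §1.2]. Curvature estimates for successive Kodaira–Spencer iterates, like those in Lemma 2, are used to construct Finsler metrics in [Schu, TY, BPW]. The estimate for the Higgs field in §4 is the "basic estimate" of [Si] and [SS], and we include its proof.

The nilpotent orbit theorem is needed only to define the bundles $E^q$ on C. Beyond that, we use Ahlfors' lemma (only at punctures), elementary facts about subharmonic functions, and the fact that the degree of a line bundle is its total curvature.

## 3. The main argument

### The chain

Choose a local coordinate z. Let θ ∈ End E be the contraction of σ with $\partial_z$, or with $z\partial_z$ if z is centred at a puncture. Let θ act on $\Lambda^hE$ as a derivation. Choose a local holomorphic generator $s_0$ of the line bundle $\det E^p\subset\Lambda^hE$, and put

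$$s_k=\theta^ks_0 .$$

**Lemma 1.** *At any point y ∈ C, the largest k with $s_k(y)\ne0$ is $\sum_{j\ge1}\operatorname{rk}(\theta^j|_{E^p_y})$. In particular $s_N\not\equiv0$ and $s_{N+1}\equiv0$.*

*Proof.* Choose a basis $e_1,\dots,e_h$ of $E^p_y$ adapted to the flag $\ker\theta\subset\ker\theta^2\subset\cdots$, with wedge product $s_0(y)$. Let $n_i$ be the largest integer with $\theta^{n_i}e_i\neq0$. Then $\operatorname{rk}(\theta^j|_{E^p_y})=\#\{i:n_i\ge j\}$, so the sum of the ranks is $\sum n_i$.

The vectors $\theta^{n_i}e_i$ are linearly independent. Indeed, those with different $n_i$ lie in different summands of $E_y$, and $\theta^n$ is injective on $\ker\theta^{n+1}/\ker\theta^n$. Hence the polynomial

$$\sum_k\frac{t^k}{k!}\,s_k(y)=e^{t\theta}e_1\wedge\dots\wedge e^{t\theta}e_h$$

has degree exactly $\sum n_i$. ∎

### The subharmonic function

In a coordinate z on U, decompose the connection according to the grading:

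$$\nabla_{\partial_z}=D_z+\theta,\qquad \nabla_{\partial_{\bar z}}=D_{\bar z}+\theta^* .$$

The connection D preserves each $V^q$, and $D_{\bar z}$ defines the holomorphic structure of E. Since Q is flat, D preserves the Hodge metric and θ* is the adjoint of θ. The components of degree −1 and 0 of the equation $[\nabla_{\partial_z},\nabla_{\partial_{\bar z}}]=0$ are

$$[D_{\bar z},\theta]=0,\qquad [D_{\bar z},D_z]=[\theta,\theta^*]. \tag{2}$$

All of this also holds for the induced operators on $\Lambda^hV$ and End V.

If $D_{\bar z}s=0$, then (2) gives

$$\partial_z\partial_{\bar z}|s|^2=|D_zs|^2+\langle D_{\bar z}D_zs,s\rangle=|D_zs|^2+|\theta^*s|^2-|\theta s|^2 .$$

Write $(D_zs)^\perp$ for the component of $D_zs$ orthogonal to s. Since $\partial_z|s|^2=\langle D_zs,s\rangle$, we obtain, wherever s ≠ 0,

$$\partial_z\partial_{\bar z}\log|s|^2=\frac{|(D_zs)^\perp|^2+|\theta^*s|^2-|\theta s|^2}{|s|^2}. \tag{3}$$

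**Lemma 2.** *The locally defined function $u=\sum_{k=0}^N\log|s_k|^2$ is subharmonic on U. Away from the zeros of $s_N$,*

$$\partial_z\partial_{\bar z}u\ \ge\ \frac{|\theta^*s_0|^2}{|s_0|^2}+\sum_{k=0}^N\frac{|(D_zs_k)^\perp|^2}{|s_k|^2}. \tag{4}$$

*Proof.* For 1 ≤ k ≤ N we have $|s_k|^2=\langle s_{k-1},\theta^*s_k\rangle\le|s_{k-1}|\,|\theta^*s_k|$. Equivalently,

$$\frac{|\theta^*s_k|^2}{|s_k|^2}\ \ge\ \frac{|\theta s_{k-1}|^2}{|s_{k-1}|^2}.$$

Add (3) for $s=s_0,\dots,s_N$. Each negative term is absorbed by the θ*-term of the next section, and the last one vanishes because $\theta s_N=0$. This proves (4).

Near a zero of $s_N$, placed at z = 0, the function u is $m\log|z|^2$ plus a smooth function, with m > 0. The smooth part is subharmonic by continuity, so u is subharmonic there too. ∎

### Proof of (a) when S is empty

Multiply $s_0$ by a holomorphic unit f, and the vector field defining θ by a unit φ. Then $s_k$ is multiplied by $f\varphi^k$. So the functions $e^u$ define a singular metric on the line bundle

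$$M=(\det E^p)^{N+1}\otimes K^{-N(N+1)/2}.$$

Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Whenever u is locally integrable on C, the current $dd^cu$ is globally defined, and

$$\int_Cdd^cu=-\deg M=(N+1)\Big(\frac{N\kappa}2-\deg E^p\Big). \tag{5}$$

If S is empty, the left side is nonnegative by Lemma 2. This proves (1). ∎

## 4. Punctures

**Lemma 3.** *Near x ∈ S we have $|s_k|=O(|z|^{-a_x-\varepsilon})$ for all k and all ε > 0.*

*Proof.* Rescale z so that it ranges over the unit disc. We use the coordinate τ = log z on the left half-plane, so that $\partial_\tau=z\partial_z$.

By (2), θ is a holomorphic section of End E, and it commutes with itself. Applying (3) to this section gives, where θ ≠ 0,

$$\partial_\tau\partial_{\bar\tau}\log|\theta|^2\ \ge\ \frac{|[\theta^*,\theta]|^2}{|\theta|^2}\ \ge\ c\,|\theta|^2 .$$

A constant c > 0 exists because the nilpotent matrices of norm one form a compact set containing no normal matrix. Ahlfors' lemma says that a smooth function f ≥ 0 on the half-plane, with $\partial_\tau\partial_{\bar\tau}\log f\ge cf$ where f > 0, satisfies $f\le 1/(2c\,(\operatorname{Re}\tau)^2)$. Hence |θ| → 0 as z → 0.

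A nonzero flat section v satisfies $Dv=-(\theta\,d\tau+\theta^*d\bar\tau)v$. So the derivative of log|v| with respect to Re τ is at most 2|θ| in absolute value. Thus $|v|=O(|z|^{-\varepsilon})$ on the strip 0 ≤ Im τ ≤ 2π, and therefore

$$|z^{-R}v|=O(|z|^{-\alpha-\varepsilon})\qquad\text{for }v\in H_{\le\alpha}.$$

If α is an eigenvalue of R, the same bound holds for every holomorphic section of $\bar V$ whose value v at x lies in $H_{\le\alpha}$. Indeed, such a section differs from $z^{-R}v$ by z times a section of $\bar V$, and all eigenvalues of R are less than α + 1.

Choose a basis of $E^p_x$ adapted to its filtration. Its weights $\alpha_1,\dots,\alpha_h$ add up to $a_x$. Lift the i-th vector to $F^p_x\cap H_{\le\alpha_i}$ and extend it to a holomorphic section of $F^p$. Projection to $E^p$ does not increase norms, so we obtain a frame of $E^p$ with norms $O(|z|^{-\alpha_i-\varepsilon})$. This proves the bound for $s_0$. Since θ is bounded, the bound for $s_k$ follows. ∎

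### Proof of (a) in general

Near x ∈ S put $\tilde u=u+(N+1)a_x\log|z|^2$. By Lemma 2, this function is subharmonic on the punctured disc. By Lemma 3, $\tilde u+\varepsilon\log|z|\to-\infty$ as z → 0, for every ε > 0. Apply the maximum principle on a smaller disc and let ε → 0. This shows that ũ is bounded above near x, so it extends subharmonically across x.

Hence u is locally integrable on C, and

$$\mu=dd^cu+(N+1)\sum_{x\in S}a_x\delta_x$$

is a nonnegative measure. By (5),

$$0\le\mu(C)=(N+1)\Big(\frac{N\kappa}2+a-\deg E^p\Big). \tag{6}$$

This is (1). ∎

## 5. Equality

We prove (b), so the local monodromies are now unipotent.

**Sufficiency.** Consider a string of length n whose Hodge bundles have rank m, the top one having degree d. Its canonical extension has nilpotent residues, hence degree zero. Thus $\sum_{k=0}^n(d-km\kappa)=0$, that is, d = nmκ/2. The string contributes nm to N, so it attains equality. Both sides of (1) are additive in direct sums, and V′ contributes to neither.

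**Necessity.** Suppose that equality holds. By (6), μ = 0, so u is harmonic, also across S.

*Step 1: the ranks are constant on C.* Suppose $s_N$ vanished at a point of C. Near that point every holomorphic section of E has norm $O(|z|^{-\varepsilon})$; at a puncture this was shown in the proof of Lemma 3. So we would have $|s_N|=O(|z|^{1-\varepsilon})$ and u → −∞, which is impossible for a harmonic function.

Thus $s_0,\dots,s_N$ have no zeros. By Lemma 1, the ranks of the maps $\theta^k|_{E^p}$, for k ≥ 1, add up to N at every point. None can exceed its generic value, so each is constant on C.

*Step 2: kernels and images are parallel.* Work on U. By (4), $\theta^*s_0=0$, and each of the lines $\mathbb Cs_0,\dots,\mathbb Cs_N$ is preserved by D. For q ≠ p, the grading gives a projection

$$\pi_q:\Lambda^hV\to\Lambda^{h-1}V^p\otimes V^q=\det V^p\otimes\operatorname{Hom}(V^p,V^q),$$

which commutes with D. By the Leibniz rule,

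$$\pi_{p+1}(\theta^*s_0)=s_0\otimes\theta^*|_{V^p},\qquad \pi_{p-k}(s_k)=s_0\otimes\theta^k|_{V^p}\quad(k\ge1).$$

Hence $\theta^*V^p=0$, and D-parallel transport preserves $\theta^k|_{V^p}$ up to a nonzero scalar. Taking kernels and orthogonal complements in $V^p$, define

$$A_n=\ker\theta^{n+1}\cap(\ker\theta^n)^\perp,\qquad W_n=A_n\oplus\theta A_n\oplus\dots\oplus\theta^nA_n .$$

These are D-invariant subbundles, independent of the coordinate, and $V^p=\bigoplus A_n$.

*Step 3: each $W_n$ is a subvariation.* It is graded and preserved by D and θ. By (2) it is also preserved by [θ,θ*]. For $v\in A_n$ we have θ*v = 0 and

$$\theta^*\theta^{k+1}v=\theta\,\theta^*\theta^kv-[\theta,\theta^*]\,\theta^kv .$$

By induction on k, the operator θ* preserves $W_n$. Hence so does ∇.

The sum of the $W_n$ is direct, because $\theta^k$ is injective on $\bigoplus_{n\ge k}A_n=(\ker\theta^k)^\perp$. Its orthogonal complement V′ is graded and preserved by D, θ and θ*, and $(V')^p=0$. So $V=V'\oplus\bigoplus W_n$ as variations. The extended Hodge bundles on C split accordingly.

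*Step 4: each $W_n$ is a string.* The n+1 Hodge bundles of $W_n$ have equal rank, and $\theta^n$ maps the first isomorphically to the last over U. By Step 1, the rank of $\theta^n$ on $E^p$ does not drop at S, so it drops on no direct summand. Thus this composite is an isomorphism on all of C, and so is each of its n factors. ∎

## 6. Two complements

**Lower bounds.** The proof of (a) is unchanged if the interval [0,1) is replaced by (−1,0]. Apply it in that form to the dual variation, whose Hodge bundle of index −p is $(E^p)^\vee$ and whose weights are the negatives of those of V. This gives

$$\deg E^p\ \ge\ a-\frac\kappa2\sum_{k\ge1}\operatorname{rk}\big(\sigma^k:E^{p+k}\to E^p\otimes K^k\big).$$

For the top Hodge bundle it reads $\deg E^p\ge a\ge0$. Together with (1), this gives the two-sided bounds in the introduction and Remark 3.3 of [Pe].

**Arbitrary monodromy.** Quasi-unipotence was used only to know that R has real eigenvalues and that the $F^q$ extend. Both facts hold for every polarized complex variation [SS]. So (a) holds without any hypothesis on the monodromy.
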